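\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\uu{\mathcal U}
\def\BB{\mathcal B}
\def\AAA{\mathcal A}
\def\DD{\mathcal D}
\def\WW{\mathcal W}
\def\LL{\mathcal L}
\def\ZZ{\mathcal R}
\def\hh{\mathsf h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Bases with two expansions]{Dimension and interior of the set of bases admitting a number with exactly two expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a positive integer, and let $\BB_2$ be the set of bases $q\in(1,M+1]$ in which some real number has exactly two expansions with digits in $\{0,\ldots,M\}$. We determine the Hausdorff dimension of $\BB_2\cap(1,t)$ for every $t$. We also identify a critical base $q^*$ such that $\BB_2$ has Lebesgue measure zero below $q^*$ and contains intervals in every right neighbourhood of $q^*$. When $M=1$ our formula reads
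$$\dim_H(\BB_2\cap(1,t))=\min\Big\{1,\ 2\sup_{q<t}\dim_H\uu_q\Big\},$$
where $\uu_q$ is the univoque set, and $q^*<1.798$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\geq1$ be an integer and let $q\in(1,M+1]$. A \emph{$q$-expansion} of a real number $x$ is a sequence $c=(c_i)\in\{0,\ldots,M\}^{\NN}$ such that
$$x=\pi_q(c):=\sum_{i=1}^\infty c_iq^{-i}.$$
These expansions go back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. When $q<M+1$, a typical point of $[0,M/(q-1)]$ has uncountably many of them \cite{S2003,DD}. However, Erd\H os and his coauthors \cite{EJK,EJ} found that every finite number of expansions occurs for suitable $x$ and $q$. We write $\uu_q$ for the set of numbers with a unique $q$-expansion, and $U_q$ for the set of their expansions. This paper concerns the set
$$\BB_2:=\{q\in(1,M+1]:\text{some number has exactly two $q$-expansions}\}.$$
If some number has finitely many $q$-expansions, but more than one, then $q\in\BB_2$ \cite{BS}. Thus $\BB_2$ is the set of bases in which finite non-uniqueness occurs at all.

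The study of $\BB_2$ was begun by Sidorov \cite{S2009} for $M=1$. He showed that $\min\BB_2\approx1.71064$, and that $\BB_2$ contains every base between the Tribonacci number $1.83929\ldots$ and $2$. He also asked about the dimension of $\BB_2$ just above the Komornik--Loreti constant $q_{KL}$. This is the smallest base in which $1$ has a unique expansion \cite{KL}, and it is approximately $1.78723$ when $M=1$. Komornik and Kong \cite{KK} proved that $\BB_2$ is closed and that its local dimension at $q$ is at most $2\dim_H\uu_q$. In particular its dimension near $q_{KL}$ is less than one. For general $M$, Baker and Zou \cite{BZ} proved that almost no $q$ with $\dim_H\uu_q<1/2$ belongs to $\BB_2$.

These results leave open the exact dimension of $\BB_2$ below a given base. They also leave open where, and how, $\BB_2$ changes from a null set into a set with interior. We settle both problems for every $M$. The relevant quantity is
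$$\Delta(q):=\frac{h(U_q-U_q)}{\log q},$$
where $U_q-U_q=\{(a_i-b_i):(a_i),(b_i)\in U_q\}$ and $h$ denotes topological entropy.

\begin{theorem}\label{t1}
For every $t\in(1,M+1]$ we have
$$\dim_H(\BB_2\cap(1,t))=\min\Big\{1,\ \sup_{q<t}\Delta(q)\Big\}.$$
\end{theorem}

\begin{theorem}\label{t2}
Let $q^*:=\inf\{q:\Delta(q)>1\}$. Then $q^*<M+1$, the set $\BB_2\cap(1,q^*)$ has Lebesgue measure zero, and $\BB_2\cap(q^*,t)$ contains an interval for every $t>q^*$.
\end{theorem}

We always have $\Delta(q)\leq2\dim_H\uu_q$. The following corollary makes our theorems more explicit.

\begin{corollary}\label{c1}
\begin{enumerate}[\upshape (i)]
\item If $M=1$, then for every $t\in(1,2]$
$$\dim_H(\BB_2\cap(1,t))=\min\Big\{1,\ 2\sup_{q<t}\dim_H\uu_q\Big\}.$$
Moreover $q^*=\inf\{q:\dim_H\uu_q>1/2\}<1.798$.
\item For every $M$ we have $(2M-1)/3\leq q^*\leq(2M+7)/3$.
\end{enumerate}
\end{corollary}

So for $M=1$ the factor $2$ in \cite{KK} and the threshold $1/2$ in \cite{BZ} are optimal. For large $M$ they are not, since $\dim_H\uu_q$ already exceeds $1/2$ at $q=M/2+O(\sqrt M)$. Part (i) is an analogue of Moreira's formula for the dimension of the Lagrange spectrum \cite{Moreira}.

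The main difficulty lies in producing intervals. As in the work of Moreira and Yoccoz \cite{MY}, we need a difference of Cantor sets that contains an interval in a stable way. Their method perturbs many parameters independently, and here only the base can move. We use instead a Liouville type theorem for the transfer operator (Proposition \ref{liouville}). Its proof combines a martingale with a covering argument in the spirit of Erd\H os and Kahane, see \cite{PSS}.

In Section \ref{s2} we collect the known results that we need. In Section \ref{s3} we bound the dimension of $\BB_2$ from above and construct large subsets of it. In Section \ref{s4} we prove Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1}.

\section{Preliminaries}\label{s2}

We denote the shift by $\sigma$ and the lexicographic order by $\prec$. The prefix of length $n$ of a sequence $c$ is $c|_n$, and its reflection is $\overline c=(M-c_i)$. For a set $X$ of sequences, let $L_n(X)=\{c|_n:c\in X\}$. If $X\neq\emptyset$ and $\sigma X\subset X$, then
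$$h(X):=\lim_{n\to\infty}\tfrac1n\log\#L_n(X)=\inf_n\tfrac1n\log\#L_n(X).$$
The \emph{quasi-greedy expansion} $\alpha(q)$ of $1$ is the lexicographically largest sequence $(\alpha_i)$ such that $\sum_{i\leq n}\alpha_iq^{-i}<1$ for all $n$. It satisfies $\pi_q(\alpha(q))=1$. We put
$$V_q:=\{c:\overline{\alpha(q)}\preceq\sigma^nc\preceq\alpha(q)\text{ for all }n\geq0\}.$$
The following facts can be found in \cite{BK,DK}.

\begin{lemma}\label{lex}
\begin{enumerate}[\upshape (i)]
\item The map $q\mapsto\alpha(q)$ is an increasing bijection from $(1,M+1]$ onto the set of sequences $c$ that do not end in $0^\infty$ and satisfy $\sigma^nc\preceq c$ for all $n$.
\item We have $c\in U_q$ if and only if $\sigma^nc\prec\alpha(q)$ whenever $c_n<M$, and $\sigma^n\overline c\prec\alpha(q)$ whenever $c_n>0$.
\end{enumerate}
\end{lemma}

It follows that $U_p\cup V_p\subset U_q$ for $p<q$. It also follows that every element of $U_q$ other than $0^\infty$ and $M^\infty$ has the form
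\begin{equation}\label{form}
0^kjc\quad\text{or}\quad M^kjc,\qquad\text{with }k\geq0,\ 0\leq j\leq M,\ c\in V_q.
\end{equation}
The three parts of the next lemma are proved in \cite{GS,KLD}, \cite{DK} and \cite{KKL} respectively.

\begin{lemma}\label{known}
\begin{enumerate}[\upshape (i)]
\item $U_q$ is countable for $q<q_{KL}$.
\item Lebesgue almost every $q$ has a neighbourhood on which $p\mapsto U_p$ is constant.
\item $\dim_H\uu_q=h(U_q)/\log q$.
\end{enumerate}
\end{lemma}

We need two facts from \cite[Section 3]{BZ}. For $M=1$ they are due to Sidorov \cite{S2009} and to Peres and Solomyak \cite{PS}.

\begin{lemma}\label{bz}
\begin{enumerate}[\upshape (i)]
\item A base $q\geq q_{KL}$ belongs to $\BB_2$ if and only if $\pi_q(a)=\pi_q(b)+1$ for some $a,b\in U_q$.
\item There is $\delta_0>0$ with the following property. If $g(\lambda)=1+\sum_{i\geq1}e_i\lambda^i$ with $e_i\in\{-M,\ldots,M\}$, and if $g(\lambda)<\delta_0$ for some $\lambda\in[0,1/q_{KL}]$, then $g'(\lambda)<-\delta_0$.
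\end{enumerate}
\end{lemma}

For a finite or infinite word $w=w_0w_1\cdots$ over $\{-M,\ldots,M\}$ we write $P_w(\lambda)=\sum_iw_i\lambda^i$. We call $\lambda\in(0,1)$ \emph{$C$-separated} if, for all large $n$, any two distinct words $w,w'$ of length $n$ satisfy $|P_w(\lambda)-P_{w'}(\lambda)|\geq e^{-Cn}$. We call $\lambda$ \emph{separated} if it is $C$-separated for some $C$. The following lemma is standard.

\begin{lemma}\label{sep}
Let $\Lambda\subset(0,1)$ be a compact interval. The Hausdorff dimension of the set of $\lambda\in\Lambda$ that are not $C$-separated tends to $0$ as $C\to\infty$.
\end{lemma}

\begin{proof}
Write $P_w-P_{w'}=\lambda^kP$ with $k<n$ and $|P(0)|\geq1$. Fix a disc about $0$ with radius in $(\max\Lambda,1)$. By Jensen's formula, $P$ has at most $K=K(M,\Lambda)$ zeros $z_j$ in this disc. Dividing them out and applying Harnack's inequality gives $|P(\lambda)|\geq c\prod_j|\lambda-z_j|$ on $\Lambda$, with $c=c(M,\Lambda)>0$. So the set where $|P_w-P_{w'}|<e^{-Cn}$ is covered by $K$ intervals of length $O((e^{C}\min\Lambda)^{-n/K})$. There are at most $(4M+1)^n$ such differences, and the lemma follows.
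\end{proof}

The next statement is a special case of a theorem of Hochman \cite{Hochman}.

\begin{theorem}\label{hochman}
Let $\lambda$ be separated and let $\DD$ be a non-empty set of words of length $m$. Then
$$\dim_H\{P_z(\lambda):z\in\DD^\NN\}=s:=\min\Big\{1,\frac{\log\#\DD}{m\log(1/\lambda)}\Big\}.$$
Consequently, given $\epsilon,C>0$, for every large multiple $\ell$ of $m$ there are at least $\lambda^{-(s-\epsilon)\ell}$ words $w\in\DD^{\ell/m}$ whose values $P_w(\lambda)$ are more than $C\lambda^\ell$ apart.
\end{theorem}

Finally, we write $H$ for Shannon entropy and $\hh$ for differential entropy. We will use the inequality of Kaimanovich and Vershik \cite{KV}, much as it is used in \cite{Hochman}. For the version below see \cite{Madiman}.

\begin{lemma}\label{kv}
Let $X,Y_1,\ldots,Y_k$ be independent bounded random vectors. Suppose that $X$ has a bounded density and that the $Y_i$ are identically distributed. Then
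$$\hh(X+Y_1)\geq\Big(1-\frac1k\Big)\hh(X)+\frac1k\,\hh(X+Y_1+\cdots+Y_k).$$
\end{lemma}

\section{Properties of $\BB_2$}\label{s3}

We begin with the upper bound. As in \cite{BZ}, transversality makes the base a Lipschitz function of the sequences that witness it. The point here is that only the difference of the two sequences matters.

\begin{lemma}\label{upper}
The set $\BB_2\cap(1,q_{KL})$ is countable. If $q_{KL}\leq p<p'\leq M+1$, then
$$\dim_H(\BB_2\cap[p,p'])\leq\frac{h(U_{p'}-U_{p'})}{\log p}.$$
\end{lemma}

\begin{proof}
Suppose that a number has exactly two $q$-expansions. Their tails $a,b$ after the first place where they differ belong to $U_q$, and $\pi_q(a)-\pi_q(b)$ is a non-zero integer. For fixed $a,b$ this happens for countably many $q$. So the first claim follows from Lemma \ref{known}(i) and the monotonicity of $U_q$.

If $q\in\BB_2\cap[p,p']$, then by Lemma \ref{bz}(i) the number $1/q$ is a zero of $g_e(\lambda)=1-\sum e_i\lambda^i$ for some $e\in U_{p'}-U_{p'}$. Suppose that $\tilde q$ corresponds in the same way to $\tilde e$, and that $e|_n=\tilde e|_n$. Then $g_e(1/\tilde q)=O(p^{-n})$. By Lemma \ref{bz}(ii), the subset of $[0,1/q_{KL}]$ where $g_e<\delta_0$ is an interval on which $g_e'<-\delta_0$. Hence $q-\tilde q=O(p^{-n})$. So $\BB_2\cap[p,p']$ is covered by $\#L_n(U_{p'}-U_{p'})$ intervals of length $O(p^{-n})$.
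\end{proof}

Next we construct a subset of $\BB_2$ that is parametrised by a full shift.

\begin{proposition}\label{reduction}
Let $q<t\leq M+1$, suppose that $h:=h(U_q-U_q)>0$, and let $\epsilon>0$. There exist a set $\DD\subset\{-M,\ldots,M\}^m$ with $\#\DD\geq e^{(h-\epsilon)m}$, a compact interval $\Lambda\subset(1/t,1)$ and a smooth function $\xi$ on $\Lambda$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item For each $z\in\DD^\NN$, the function $P_z-\xi$ has exactly one zero $\lambda(z)$ in $\Lambda$. This zero is interior to $\Lambda$, and $P_z-\xi$ changes sign there.
\item $1/\lambda(z)\in\BB_2$ for each $z\in\DD^\NN$.
\item There are $d,d'\in\DD$ such that $P_d-P_{d'}$ has no zero in $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Two components.}
Choose $n_0$ with $\alpha(q)|_{n_0}\prec\alpha(t)|_{n_0}$. Let $X\supset V_q$ be the subshift of finite type in which every subword $w$ of length $n_0$ satisfies $w,\overline w\preceq\alpha(q)|_{n_0}$. We view its elements as paths in a finite graph. Reflection permutes its irreducible components.

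By \eqref{form}, a pair of words from $L_n(U_q)$ can be cut into a bounded number of pieces, on each of which each word is either constant or stays in one component. Hence there are components $Z_1,Z_2$ with $h(Z_1-Z_2)\geq h$. If $h(Z_1)=0$ then $h(Z_1-Z_2)\leq h(Z_2)\leq h(Z_2-Z_2)$, and similarly if $h(Z_2)=0$. So we may assume that both have positive entropy.

Let $\zeta$ be the largest sequence in $Z_1\cup\overline{Z_1}\cup Z_2\cup\overline{Z_2}$. Exchanging $Z_1$ and $Z_2$, or reflecting both, does not alter $h(Z_1-Z_2)$. So we may assume that $\zeta\in Z_1$. As the largest element of a subshift of finite type, $\zeta$ is eventually periodic. Therefore $Z_i$ contains a word $g_i$ that occurs in neither $\zeta$ nor $\overline\zeta$.

\textbf{Step 2. The set $\DD$.}
Let $n$ be large. By the pigeonhole principle we can fix initial and terminal vertices in $Z_1$ and in $Z_2$ so that the pairs of paths of length $n$ with these endpoints have at least $ce^{hn}$ distinct differences. Here $c>0$ does not depend on $n$. Close up the paths in $Z_i$ by a fixed return path that contains $g_i$. The return path can have any sufficiently large length congruent to $-n$ modulo the period of $Z_i$. So the two return paths can be given the same length, bounded independently of $n$.

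We obtain sets $\AAA_1,\AAA_2$ of words of a common length $m$, with $\AAA_i^\NN\subset Z_i$. For large $n$ we have $\#\AAA_1\geq2$, and $\DD:=\AAA_1-\AAA_2$ has at least $e^{(h-\epsilon)m}$ elements. If $y\in\AAA_i^\NN$, then every subword of $y$ of length $2m$ contains $g_i$. Hence
\begin{equation}\label{tails}
(\sigma^ky)|_{2m}\prec\zeta|_{2m}\quad\text{and}\quad(\sigma^k\overline y)|_{2m}\prec\zeta|_{2m}\qquad\text{for all }k\geq0.
\end{equation}

\textbf{Step 3. A common prefix.}
Take a sequence in $Z_1$ that begins with $\zeta|_{2m}$ and ends with an element of $\AAA_1^\NN$. Consider its shifts and the shifts of its reflection. By \eqref{tails}, only finitely many of them begin with $\zeta|_{2m}$, and none of those is periodic. Let $a^0$ be the largest. After reflecting $\AAA_1$ and $\AAA_2$ if necessary, $a^0$ ends with an element of $\AAA_1^\NN$. By maximality and \eqref{tails}, there is $K\geq2m$ such that $s:=a^0|_K$ satisfies
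\begin{equation}\label{head}
(\sigma^ka)|_K\prec s\quad\text{and}\quad(\sigma^k\overline a)|_K\prec s\qquad\text{for all }k\geq1
\end{equation}
when $a=a^0$. Let $u$ be a long prefix of $a^0$ that ends at the end of an $\AAA_1$-block. Then \eqref{head} holds for all $a=uy$ with $y\in\AAA_1^\NN$.

By Lemma \ref{lex}(i) we have $a^0=\alpha(p)$ for some $p$, and $p<t$ because $a^0\in X$. Since $\pi_p(s0^\infty)<1$, we can choose a compact interval $\Lambda\subset(1/t,1)$, with $1/p$ in its interior, such that $\alpha(1/\lambda)|_K\succeq s$ for all $\lambda\in\Lambda$. By \eqref{tails}, \eqref{head} and Lemma \ref{lex}(ii),
\begin{equation}\label{unique}
a=uy\in U_{1/\lambda}\quad\text{and}\quad b=0^{|u|}y'\in U_{1/\lambda}
\end{equation}
for all $y\in\AAA_1^\NN$, $y'\in\AAA_2^\NN$ and $\lambda\in\Lambda$. In particular $U_{1/\lambda}$ is uncountable, so $1/\lambda\geq q_{KL}$.

\textbf{Step 4. Conclusion.}
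Put $\xi(\lambda)=\lambda^{-|u|-1}(1-\sum_{i\leq|u|}u_i\lambda^i)$. With $z=y-y'\in\DD^\NN$ we have
$$\pi_{1/\lambda}(a)-\pi_{1/\lambda}(b)-1=\lambda^{|u|+1}(P_z(\lambda)-\xi(\lambda)).$$
As $|u|\to\infty$, the left side converges in $C^1(\Lambda)$, uniformly in $y$ and $y'$, to $\sum_ia^0_i\lambda^i-1$. This limit has positive derivative and vanishes at $1/p$. So (i) holds if $u$ is long enough, and (ii) follows from Lemma \ref{bz}(i). Finally, by \eqref{unique}, distinct $v,v'\in\AAA_1$ satisfy $P_v\neq P_{v'}$ throughout $\Lambda$. Subtracting the same element of $\AAA_2$ from $v$ and $v'$ gives (iii).
\end{proof}

With the notation of Proposition \ref{reduction}, we set
$$\ZZ:=\{\lambda(z):z\in\DD^\NN\},\qquad S:=\frac{M}{1-\max\Lambda}.$$
Then $|P_w|\leq S$ on $\Lambda$ for every word $w$. By (i) the map $z\mapsto\lambda(z)$ is continuous, so $\ZZ$ is compact.

\begin{proposition}\label{lower}
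The set $\ZZ$ contains a separated point. If $\lambda_*\in\ZZ$ is separated and $U$ is a neighbourhood of $\lambda_*$, then
$$\dim_H(\ZZ\cap U)\geq\min\Big\{1,\frac{\log\#\DD}{m\log(1/\lambda_*)}\Big\}.$$
\end{proposition}

\begin{proof}
Let $\lambda_*=\lambda(z_*)$ be any point of $\ZZ$. Let $\WW\subset\DD^{\ell/m}$ be a set of words whose values at $\lambda_*$ are more than $3S\lambda_*^\ell$ apart. We claim that
\begin{equation}\label{claim}
\dim_H(\ZZ\cap U)\geq\frac{\log\#\WW}{\ell\log(1/\lambda_*)}.
\end{equation}
Shrink $U$ so that the same separation holds at every $\lambda\in U$. Choose a prefix $v\in\DD^k$ of $z_*$ such that $\lambda(vz)\in U$ for all $z\in\DD^\NN$. Suppose that $z,z'\in\WW^\NN$ first differ in their $n$th block, and put $\lambda=\lambda(vz)$. Then
$$S\lambda^{|v|+n\ell}\leq|P_{vz'}(\lambda)-P_{vz}(\lambda)|=|(P_{vz'}-\xi)(\lambda)|\leq C|\lambda(vz')-\lambda(vz)|.$$
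By the mass distribution principle, $\dim_H(\ZZ\cap U)\geq\log\#\WW/(\ell\log(1/\inf U))$. Letting $U$ shrink proves \eqref{claim}.

By Proposition \ref{reduction}(iii), we can apply \eqref{claim} to $\WW=\{dd^k,d'd^k\}$ with $k$ large. So $\dim_H\ZZ>0$, and by Lemma \ref{sep} the set $\ZZ$ contains a separated point. At such a point we apply \eqref{claim} to the words given by Theorem \ref{hochman}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
For the upper bound, cover $[q_{KL},t)$ by countably many intervals $[p,p']$ with $p'<t$ and $\log p'/\log p$ close to $1$, and apply Lemma \ref{upper}. For the lower bound, let $q<t'\leq t$ with $\Delta(q)>0$. Propositions \ref{reduction} and \ref{lower}, applied with $t'$ in place of $t$, give
$$\dim_H(\BB_2\cap(1,t))\geq\min\Big\{1,\frac{h(U_q-U_q)-\epsilon}{\log t'}\Big\}.$$
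Now let $\epsilon\to0$ and $t'\to q$.
\end{proof}

We turn to Theorem \ref{t2}. Suppose that $q<t\leq M+1$ and $\Delta(q)>1$. Our goal is to find an interval in $\BB_2\cap(1,t)$. We may decrease $t$ so that $h(U_q-U_q)>\log t$. Applying Propositions \ref{reduction} and \ref{lower} with a small $\epsilon$, we fix $\DD,\Lambda,\xi$ and a separated point $\lambda_*\in\ZZ$ such that
$$\lambda_*^m\,\#\DD>1.$$
It suffices to show that $\ZZ$ contains an interval.

Our first step is to extract from $\DD$ a system whose overlaps are evenly spread and transversal. Given a set $\WW\subset\DD^{\ell/m}$ and $\lambda\in\Lambda$, we write
$$N=\#\WW,\qquad\varrho=\lambda^\ell,\qquad\theta=N\varrho,\qquad f_a(x)=\varrho x+P_a(\lambda)\quad(a\in\WW).$$
We also put $Q=[-2S,2S]$.

\begin{lemma}\label{design}
There is $\kappa>0$ with the following property. For every $\epsilon>0$ there are arbitrarily large $\ell$, a set $\WW\subset\DD^{\ell/m}$ and an open interval $U$ with $\lambda_*\in U\subset\Lambda$, such that for all $\lambda\in U$:
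\begin{enumerate}[\upshape (W1)]
\item $\theta\geq e^{\kappa\ell}$;
\item no point lies in more than $\theta e^{\epsilon\ell}$ of the intervals $f_a(Q)$;
\item if $a\neq a'$ and $f_a(Q)\cap f_{a'}(Q)\neq\emptyset$, then $|P_a'(\lambda)-P_{a'}'(\lambda)|\geq\ell^2\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work at $\lambda=\lambda_*$ and put $\chi=\log(1/\lambda)$. For a word $w$ of length $\ell$ let
$$J=\begin{pmatrix}\lambda&0\\1&\lambda\end{pmatrix},\qquad V(w)=J^{-\ell}\begin{pmatrix}P_w\\P_w'\end{pmatrix}=\lambda^{-\ell}\begin{pmatrix}P_w\\P_w'-\ell P_w/\lambda\end{pmatrix}.$$
Let $G$ be a large integer and let $\ell=nGm$. Split each word of $\DD^{nG}$ into $n$ groups of $G$ letters, and call the first two letters of each group \emph{spare}. We take $G$ so large that $\lambda^{Gm}(\#\DD)^{G-2}>1$.

\textbf{Step 1. A random word.}
By Theorem \ref{hochman}, for large $\ell$ there are at least $e^{(\chi-\epsilon)\ell}$ words whose spare letters all equal $d$, and for which the first coordinates of $V$ are more than $1$ apart. Let $Z_0$ be uniformly distributed on these words. Obtain $Z$ from $Z_0$ by changing each spare letter to $d'$ with probability $1/2$, independently. Since $J^i(1,0)^T=(\lambda^i,i\lambda^{i-1})^T$, we have
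$$V(Z)=V(Z_0)+Y,\qquad Y=\sum_{j=0}^{n-1}B^{j-n}\Gamma\mathbf n_j.$$
Here $B=J^{Gm}$, the $\mathbf n_j$ are independent and uniform on $\{0,1\}^2$, and $\Gamma$ has columns $v$ and $J^mv$, where $v=(P_{d'}-P_d,P_{d'}'-P_d')^T$. The matrix $\Gamma$ is invertible because $P_{d'}(\lambda)\neq P_d(\lambda)$.

\textbf{Step 2. Sums of copies of $Y$.}
Let $E$ be uniform on $[0,1]^2$, and let $Y_1,\ldots,Y_k$ be copies of $Y$, all independent. We take $k\geq\|B^{-1}\|^2$ and claim that, if $G$ is large,
\begin{equation}\label{kfold}
\hh(W)\geq\tfrac32\chi\ell,\qquad\text{where }W=E+Y_1+\cdots+Y_k.
\end{equation}
In this step the constants $C$ do not depend on $G$, $k$ or $\ell$.

We have $W=E+\sum_jB^{j-n}\Gamma\mathbf m_j$, where the $\mathbf m_j\in\mathbb Z^2$ are independent and have independent binomial coordinates. Thus $H(\mathbf m_j)\geq\log k-C$. As $\hh(E)=0$, the number $\hh(W)$ is the mutual information between $W$ and $(\mathbf m_j)$. That is,
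$$\hh(W)=\sum_{j=0}^{n-1}\big(H(\mathbf m_j)-H(\mathbf m_j\mid W,\mathbf m_0,\ldots,\mathbf m_{j-1})\big).$$
The conditioning variables determine $\mathbf m_j+\Gamma^{-1}BT_j$, where
$$T_j=B^{n-j-1}E+\sum_{i>j}B^{i-j-1}\Gamma\mathbf m_i.$$
So the conditional entropy is at most $H(\lfloor\Gamma^{-1}BT_j\rfloor)=\hh(\lfloor\Gamma^{-1}BT_j\rfloor+E')$, where $E'$ is an independent copy of $E$. The last random vector has the form $\Gamma^{-1}B(T_j+O(\|B^{-1}\|))$, and the vector in brackets has total variance at most $Ck$. Gaussians maximise entropy for given variance, so this entropy is at most $\log|\det B|+\log k+C$. Hence $\hh(W)\geq n(2\chi Gm-C)$, which gives \eqref{kfold}.

\textbf{Step 3. Conditioning.}
Fix $G$ and $k$, put $\kappa=\chi/(12k)$, and assume that $\epsilon\leq\kappa$. The vector $X=V(Z_0)+E$ has entropy at least $(\chi-\epsilon)\ell$. Adding an independent vector does not decrease entropy, so Lemma \ref{kv} and \eqref{kfold} give
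$$\hh(V(Z)+E)\geq(\chi+5\kappa)\ell.$$
Therefore the square of the integer grid that contains $V(Z)$ has Shannon entropy at least $(\chi+5\kappa)\ell-O(1)$. It takes at most $e^{3\chi\ell}$ values. So with probability bounded below, $V(Z)$ lies in a square whose probability is at most $e^{-(\chi+4\kappa)\ell}$.

Condition $Z$ on this event. Then $V(Z)$ lies in any given unit square with probability $O(e^{-(\chi+4\kappa)\ell})$. By the choice of $Z_0$, its first coordinate lies in any given unit interval with probability $O(e^{-(\chi-\epsilon)\ell})$.

\textbf{Step 4. Sampling.}
Take $\lceil e^{(\chi+2\kappa)\ell}\rceil$ independent samples of the conditioned word. Discard a sample if some other sample has its $V$ within distance $\ell^3$. Discard it also if more than $e^{(2\kappa+2\epsilon)\ell}$ samples have the first coordinate of $V$ within distance $\ell$. By Markov's inequality, each sample is discarded with probability $O(\ell^6e^{-2\kappa\ell}+\ell e^{-\epsilon\ell})$. So in some outcome at least half of the samples remain. Let $\WW$ consist of these. Then $\theta\geq e^{2\kappa\ell}/2$ at $\lambda_*$.

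If $U$ is small enough and $f_a(Q)\cap f_{a'}(Q)\neq\emptyset$ for some $\lambda\in U$, then the first coordinates of $V(a)$ and $V(a')$ differ by at most $5S$. This gives (W2) with $3\epsilon$ in place of $\epsilon$. If also $a\neq a'$, then the second coordinates differ by at least $\ell^3-5S$, so $|P_a'-P_{a'}'|\geq2\ell^2\lambda_*^\ell$ at $\lambda_*$. Shrinking $U$ once more gives (W1) and (W3).
\end{proof}

We now fix our constants. Let $\chi_-$ and $\chi_+$ be the minimum and maximum of $\log(1/\lambda)$ on $\Lambda$. By Lemma \ref{sep}, choose $C_0$ so that the points of $\Lambda$ that are not $C_0$-separated form a set of dimension less than $1/2$. Put
$$\beta=\min\Big\{1,\frac{\chi_-}{2C_0}\Big\},\qquad\epsilon_1=\min\Big\{\frac14,\frac{\kappa\beta}{8\chi_+}\Big\},\qquad\epsilon=\frac{\kappa\epsilon_1}2.$$
Apply Lemma \ref{design} with this $\epsilon$, taking $\ell$ large in terms of $M$, $\Lambda$ and these constants. In particular $\varrho\leq1/2$ and $\theta\geq2$. By Proposition \ref{lower} we have $\dim_H(\ZZ\cap U)=1$. So Frostman's lemma gives a probability measure $\nu$ on $\ZZ\cap U$ such that $\nu(I)=O(|I|^{1-\epsilon_1})$ for all intervals $I$. Then $\nu$-almost every $\lambda$ is $C_0$-separated.

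For $v=v_1\cdots v_k\in\WW^k$ let $f_v=f_{v_1}\circ\cdots\circ f_{v_k}$. Note that
\begin{equation}\label{absorb}
f_v(y)\in Q\qquad\text{whenever }v\in\WW^k\text{ and }|y|\leq S\varrho^{-k}.
\end{equation}
The \emph{transfer operator}
$$\LL F(x)=\LL_\lambda F(x):=\theta^{-1}\sum_{a\in\WW}F(f_a^{-1}x)$$
preserves Lebesgue integrals. We fix $\psi(y)=(1+y^2)^{-p}$, with $p$ so large that $N\varrho^{2p}\leq1/2$ on $U$. For $v\in\WW^j$ and $j\leq k$ we define the probabilities
$$p_k(x,v):=\frac{\theta^{-j}\LL^{k-j}\psi(f_v^{-1}x)}{\LL^k\psi(x)}.$$
We also fix $p_0\in(0,1/(2N)]$ with $2(Np_0)^{\epsilon_1}<1$.

Given $F\in C_c^\infty(\RR)$, let
$$\Phi_k(x):=\frac{(\LL^kF(x),\ \LL^k(F')(x),\ \LL^k(\psi')(x))}{\LL^k\psi(x)}\in\RR^3.$$
These vectors are bounded uniformly in $k$, $x$ and $\lambda$. For $\mathbf c=(c_1,c_2,c_3)$ we put $g(\mathbf c)=c_2-c_1c_3$.

A word $w=a_n\cdots a_1\in\WW^n$, a point $y$ and a parameter $\lambda$ determine points $x_0=y$ and $x_k=f_{a_k}(x_{k-1})$. Given $F$, $\mathbf c$, $T\in\NN$ and $\delta>0$, we say that a level $k\in[T,n]$ is \emph{regular} for $(w,y,\lambda)$ if
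\begin{gather}
p_0\leq p_k(x_k,a_k)\leq1/2,\label{R1}\\
\sum_{v\in\WW^T}p_k(x_k,v)\,|\Phi_{k-T}(f_v^{-1}x_k)-\mathbf c|\leq\delta.\label{R2}
\end{gather}
All other levels in $[1,n]$ are \emph{irregular}. The next lemma says that a regular level determines one more digit of the parameter.

\begin{lemma}\label{pin}
Given $F\in C_c^\infty(\RR)$ and $R,\eta,A>0$, there are $T,k_0\in\NN$ and $r,\delta\in(0,1)$ such that the following holds whenever $|g(\mathbf c)|\geq\eta$. Suppose that $k\geq k_0$ is regular for both $(w,y,\lambda)$ and $(w,y',\lambda')$, where $\lambda,\lambda'\in U$, $|y|\leq R$ and $|y-y'|\leq\delta$. If $|\lambda-\lambda'|\leq Ar\lambda^{k\ell}$, then $|\lambda-\lambda'|\leq r\lambda^{k\ell}$.
\end{lemma}

\begin{proof}
Implied constants may depend on $F,R,\eta,A$ and on the objects fixed above, but not on $T,r,\delta$ or $k$. We write $o(1)$ for quantities that tend to $0$ uniformly as $k\to\infty$. By \eqref{R2} we have $\mathbf c=O(1)$. Unless stated otherwise, we work at $(w,y,\lambda)$.

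Put $a=a_k$. By \eqref{R1} there is a letter $a'\neq a$ with $p_k(x_k,a')\geq p_0$. We first show that, for large $k$,
\begin{equation}\label{overlap}
x_k\in f_a(Q)\cap f_{a'}(Q).
\end{equation}
We have $x_{k-1}\in Q$ by \eqref{absorb}. If $f_{a'}^{-1}x_k\notin Q$, then by \eqref{absorb} we have $|f_v^{-1}x_k|>S\varrho^{-(k-1)}$ for all $v\in\WW^k$ beginning with $a'$. The values of $\psi$ at these points then sum to $O(N^k\varrho^{2pk})=o(1)$. The sum over all $v\in\WW^k$ is at least $\psi(y)\geq\psi(R)$. This contradicts $p_k(x_k,a')\geq p_0$, and proves \eqref{overlap}.

For $v\in\WW^k$ put $D_v=P_{a_k\cdots a_1}-P_v$ and
$$y_v=f_v^{-1}x_k=y+\lambda^{-k\ell}D_v(\lambda).$$
Define $y_v'$ in the same way from $(w,y',\lambda')$. Let $\tau=\lambda^{-k\ell}(\lambda'-\lambda)$, so that $\tau=O(r)$. The first two derivatives of $D_v$ are uniformly bounded, and $(\lambda/\lambda')^{k\ell}=1+o(1)$. Therefore
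$$y_v'=y_v+\tau D_v'(\lambda)+O(\delta)+o(1)(1+|y_v|).$$
Both $\varphi=F$ and $\varphi=\psi$ satisfy $\varphi^{(j)}(y)=O(\psi(y)(1+|y|)^{-j})$ for $j\leq2$. So, when $r$ and $\delta$ are small, Taylor's formula gives
\begin{equation}\label{taylor}
\varphi(y_v')=\varphi(y_v)+\tau D_v'(\lambda)\varphi'(y_v)+O\big((r^2+\delta+o(1))\psi(y_v)\big).
\end{equation}

For $b\in\{a,a'\}$, let $\langle\cdot\rangle_b$ denote the average over the words $v\in\WW^k$ beginning with $b$, with weights proportional to $\psi(y_v)$. Put $d_b=\langle D_v'(\lambda)\rangle_b$. The number $D_v'(\lambda)$ is determined by the first $T$ letters of $v$ up to an error $\epsilon_T$, where $\epsilon_T\to0$ as $T\to\infty$. Given those letters, the average of $(F,F',\psi')(y_v)/\psi(y_v)$ is the corresponding value of $\Phi_{k-T}$. So \eqref{R2}, \eqref{taylor} and $p_k(x_k,b)\geq p_0$ give
$$\Big\langle\frac{F(y_v')}{\psi(y_v)}\Big\rangle_b=c_1+\tau d_bc_2+O(\mathcal E),\qquad\Big\langle\frac{\psi(y_v')}{\psi(y_v)}\Big\rangle_b=1+\tau d_bc_3+O(\mathcal E),$$
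where $\mathcal E=r^2+r\epsilon_T+\delta+o(1)$. The ratio of these two averages is therefore $c_1+\tau d_bg(\mathbf c)+O(\mathcal E)$.

On the other hand, this ratio is the first coordinate of $\Phi_{k-1}(f_b^{-1}x_k)$ computed at $(w,y',\lambda')$. By \eqref{taylor}, the letter $b$ has probability at least $p_0/2$ there. So \eqref{R2} at $(w,y',\lambda')$ shows that the ratio is $c_1+O(\delta)$. Hence $\tau d_bg(\mathbf c)=O(\mathcal E)$ for both letters $b$.

If $v$ begins with $b$, then $|P_v'(\lambda)-P_b'(\lambda)|\leq C\ell\varrho$, where $C$ depends only on $M$ and $\Lambda$. By \eqref{overlap} and (W3), it follows that $|d_a-d_{a'}|\geq(\ell^2-2C\ell)\varrho\geq\varrho$. Since $|g(\mathbf c)|\geq\eta$, we conclude that $\tau=O(\mathcal E)$. Choosing $T$ large, then $r$ small, then $\delta$ small, and finally $k_0$ large, we obtain $|\tau|\leq r$.
\end{proof}

There is a constant $C_1\geq1$ such that $C_1^{-1}\leq(\lambda/\bar\lambda)^{k\ell}\leq C_1$ whenever $\lambda,\bar\lambda\in U$, $|\lambda-\bar\lambda|\leq1/n$ and $k\leq n$. From now on we use Lemma \ref{pin} with $A=C_1^2e^{\chi_+\ell}$. Given $F,R,\eta$ and $\mathbf c$ with $|g(\mathbf c)|\geq\eta$, we define regularity with the resulting $T$ and $\delta$. Let $\mathcal G_n(\lambda)$ be the set of $w\in\WW^n$ for which there is $y\in[-R,R]$ such that $(w,y,\lambda)$ has at most $3\epsilon_1n$ irregular levels.

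\begin{lemma}\label{count}
For $\nu$-almost every $\lambda$ we have $\#\mathcal G_n(\lambda)\leq5^n\theta^n\varrho^{-4\epsilon_1n}$ for all large $n$.
\end{lemma}

\begin{proof}
Fix a word $w\in\WW^n$, a set $\mathcal I$ of at most $3\epsilon_1n$ levels, an interval $I_1\subset[-R,R]$ of length at most $\delta$, and an interval $I_2\subset U$ of length at most $1/n$. Put $\bar\varrho=\bar\lambda^\ell$ for some $\bar\lambda\in I_2$. Let $\Lambda'$ be the set of $\lambda\in I_2$ such that, for some $y\in I_1$, all levels outside $\mathcal I$ are regular for $(w,y,\lambda)$.

We cover $\Lambda'$ by subsets of diameter at most $C_1r\bar\varrho^{\,k}$, for $k=k_0,\ldots,n$ in turn. For $k=k_0$ a bounded number of sets suffices. Consider a set from stage $k-1$. Any two of its points satisfy $|\lambda-\lambda'|\leq Ar\lambda^{k\ell}$. If $k\notin\mathcal I$, then by Lemma \ref{pin} its diameter is already at most $C_1r\bar\varrho^{\,k}$. If $k\in\mathcal I$, we cut it into at most $2/\bar\varrho$ pieces. Hence
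$$\nu(\Lambda')=O\big((2/\bar\varrho)^{3\epsilon_1n}\,\bar\varrho^{\,(1-\epsilon_1)n}\big)=O\big(2^n\bar\varrho^{\,(1-4\epsilon_1)n}\big).$$
Summing over $w$, $\mathcal I$, $O(1)$ intervals $I_1$ and $O(n)$ intervals $I_2$, we get
$$\int\varrho^{-(1-4\epsilon_1)n}\,\#\mathcal G_n(\lambda)\,d\nu(\lambda)=O(n4^nN^n).$$
The lemma follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

We call a sequence $(\mu_j)_{j\geq0}$ of Radon measures on $\RR$ an \emph{ancient solution} at $\lambda$ if
$$\mu_j(Q)\leq2^j\quad\text{and}\quad\mu_j(F)=\mu_{j+1}(\LL_\lambda F)\qquad\text{for all }j\geq0\text{ and }F\in C_c(\RR).$$
The identity then holds for all Borel functions $F\geq0$.

\begin{proposition}\label{liouville}
For $\nu$-almost every $\lambda$, the measure $\mu_0$ of every ancient solution at $\lambda$ is a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
Fix a countable family in $C_c^\infty(\RR)$ whose members approximate any element of $C_c^\infty(\RR)$ in the $C^1$ norm, with supports in a common compact set. Let $\lambda$ be $C_0$-separated. Assume that Lemma \ref{count} holds at $\lambda$ for every $F$ in this family and all rational $R,\eta,\mathbf c$. This is the case for $\nu$-almost every $\lambda$. Suppose, for a contradiction, that $(\mu_j)$ is an ancient solution and $\mu_0$ is not a multiple of Lebesgue measure.

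\textbf{Step 1. A martingale.}
By \eqref{absorb} we have
\begin{equation}\label{growth}
\mu_j([-S\varrho^{-k},S\varrho^{-k}])\leq\varrho^{-k}\mu_{j+k}(Q).
\end{equation}
By our choice of $p$, this gives $\mu_0(\psi)<\infty$. We rescale so that $\mu_0(\psi)=1$, and then $\mu_j(Q)=O(2^j)$.

Define random letters $a_1,a_2,\ldots$ and random points $x_k=f_{a_k}(x_{k-1})$ as follows. The point $x_n$ has law $\LL^n\psi\cdot\mu_n$. Given $x_n$, the word $a_n\cdots a_1$ equals $v$ with probability $p_n(x_n,v)$. These laws are consistent because $(\mu_j)$ is an ancient solution.

The $\sigma$-algebras $\mathcal F_k$ generated by $x_k,a_{k+1},a_{k+2},\ldots$ decrease to a $\sigma$-algebra $\mathcal F_\infty$. Let $\omega$ be the conditional law of $x_0$ given $\mathcal F_\infty$, divided by $\psi$. Then $\omega(\psi)=1$ and $\EE\omega=\mu_0$. So with positive probability $\omega$ is not a multiple of Lebesgue measure.

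Suppose that $\omega(F')=\omega(F)\omega(\psi')$ for all $F$ in our family. Then $\omega$ has a density of the form $Ce^{\gamma y}$, and $\omega(\psi)<\infty$ forces $\gamma=0$. Hence there is an $F$ in our family such that
$$\Phi_\infty:=(\omega(F),\omega(F'),\omega(\psi'))$$
satisfies $g(\Phi_\infty)\neq0$ with positive probability. The vector $\Phi_k(x_k)$ is the conditional expectation of $(F,F',\psi')(x_0)/\psi(x_0)$ given $\mathcal F_k$. By the reverse martingale theorem, it converges to $\Phi_\infty$ in $L^1$.

Choose rational $R,\eta>0$ such that $|x_0|\leq R$ and $|g(\Phi_\infty)|\geq2\eta$ with positive probability. Let $T$ and $\delta$ be given by Lemma \ref{pin}. Then choose a rational $\mathbf c$ with $|g(\mathbf c)|\geq\eta$ such that the event
$$\Omega:=\{|x_0|\leq R,\ |\Phi_\infty-\mathbf c|\leq\delta/2\}$$
has positive probability.

\textbf{Step 2. Most levels are regular.}
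There are three ways in which a level of $(a_n\cdots a_1,x_0,\lambda)$ can be irregular. For each of them, we show that the probability that $\Omega$ occurs and at least $\epsilon_1n$ levels fail in that way tends to $0$.

First, on $\Omega$ the left side of \eqref{R2} is at most
$$\EE\big(|\Phi_{k-T}(x_{k-T})-\Phi_\infty|\ \big|\ \mathcal F_k\big)+\delta/2.$$
The first term tends to $0$ in $L^1$. So on $\Omega$ the expected number of levels $k\leq n$ at which $k<T$ or \eqref{R2} fails is $o(n)$.

Second, given $\mathcal F_k$, the event $p_k(x_k,a_k)<p_0$ has probability at most $Np_0$. So it occurs at $\epsilon_1n$ or more levels with probability at most $2^n(Np_0)^{\epsilon_1n}$, which tends to $0$.

Third, consider the levels with $p_k(x_k,a_k)>1/2$. On $\Omega$ we have $x_k\in Q$ for all $k$ beyond some constant. Moreover
$$\PP(x_n\in Q,\ \LL^n\psi(x_n)<4^{-n})\leq4^{-n}\mu_n(Q)\to0.$$
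So we may fix $x_n$ with $\LL^n\psi(x_n)\geq4^{-n}$. Each word then has conditional probability at most $4^n\theta^{-n}$. At a level with $p_k(x_k,a_k)>1/2$, the letter $a_k$ is determined by $x_k$. At a level with $x_{k-1}\in Q$, it takes at most $\theta e^{\epsilon\ell}$ values by (W2). So there are $O(2^n(\theta e^{\epsilon\ell})^{(1-\epsilon_1)n})$ words with $|x_0|\leq R$ and at least $\epsilon_1n$ levels of the first kind. By (W1), their total probability is $O((8e^{-\kappa\epsilon_1\ell/2})^n)$. This tends to $0$ because $\ell$ is large.

We conclude that
\begin{equation}\label{likely}
\liminf_{n\to\infty}\PP\big(|x_0|\leq R,\ a_n\cdots a_1\in\mathcal G_n(\lambda)\big)>0.
\end{equation}

\textbf{Step 3. Each word is unlikely.}
Let $n$ be large, let $w\in\WW^n$, and put $I=f_w([-R,R])\subset Q$. Then
$$\PP(|x_0|\leq R,\ a_n\cdots a_1=w)\leq\theta^{-n}\mu_n(I).$$
Let $j=\lfloor\beta n\rfloor$. Since $\lambda$ is $C_0$-separated, for any $x$ the points $f_v^{-1}x$ with $v\in\WW^j$ are at least
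$$e^{-C_0j\ell}\geq e^{-\chi_-n\ell/2}>|I|$$
apart. Hence $\LL^j\mathbf 1_I\leq\theta^{-j}\mathbf 1_Q$, and so $\mu_n(I)\leq\theta^{-j}\mu_{n+j}(Q)=O(4^n\theta^{-\beta n})$.

By Lemma \ref{count} and (W1), the probability in \eqref{likely} is therefore
$$O\big(20^n\varrho^{-4\epsilon_1n}\theta^{-\beta n}\big)=O\big((20e^{-\kappa\beta\ell/2})^n\big).$$
This tends to $0$ because $\ell$ is large, which contradicts \eqref{likely}.
\end{proof}

Proposition \ref{liouville} concerns a single parameter, but it yields a conclusion that is stable under perturbation. Let $K_\lambda=\{P_z(\lambda):z\in\WW^\NN\}$.

\begin{proposition}\label{stable}
Suppose that $\lambda_0\in U$ satisfies the conclusion of Proposition \ref{liouville}. Then there are non-empty open intervals $I$ and $U'$, with $\lambda_0\in U'\subset U$, such that $I\subset K_\lambda$ for all $\lambda\in U'$.
\end{proposition}

\begin{proof}
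Fix $\varphi\in C_c(\RR)$ with $\varphi\geq\mathbf 1_Q$, and put $u_n(x,\lambda)=\LL_\lambda^n\varphi(x)$. We call $n\geq1$ a \emph{record} for $(x,\lambda)$ if $2^nu_n(x,\lambda)>2^ku_k(x,\lambda)$ for all $0\leq k<n$.

We claim that there is $n_0$ such that, for all $x$ and all $\lambda$ close to $\lambda_0$, if $n\geq n_0$ is a record then so is $n+1$. Otherwise there is a sequence of triples $(n,x,\lambda)$, with $n\to\infty$ and $\lambda\to\lambda_0$, such that $n$ is a record and $u_{n+1}(x,\lambda)\leq u_n(x,\lambda)/2$. For $j\leq n$ define measures by
$$\mu_j^{(n)}(F)=\LL_\lambda^{n-j}F(x)/u_n(x,\lambda).$$
They satisfy $\mu_j^{(n)}(\varphi)\leq2^j$. As in \eqref{growth}, they are bounded on compact sets for each fixed $j$. So along a subsequence they converge vaguely to measures $\mu_j$. For $F\in C_c(\RR)$, the functions $\LL_\lambda F$ converge uniformly to $\LL_{\lambda_0}F$ and have supports in a fixed compact set. Thus $(\mu_j)$ is an ancient solution at $\lambda_0$, with $\mu_0(\varphi)=1$ and $\mu_0(\LL_{\lambda_0}\varphi)\leq1/2$. This is impossible, because $\mu_0$ is a multiple of Lebesgue measure and $\LL_{\lambda_0}$ preserves integrals. The claim is proved.

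The functions $u_n(\cdot,\lambda_0)$ all have the same positive integral, and their supports lie in a fixed compact set. So $\max_x2^nu_n(x,\lambda_0)\to\infty$. It follows that some $n\geq n_0$ is a record for some pair $(x_0,\lambda_0)$. By continuity, $n$ is a record for all $(x,\lambda)$ in a neighbourhood $I\times U'$ of this pair. By the claim, $u_k(x,\lambda)>0$ on $I\times U'$ for all $k\geq n$. This means that $x$ is within $O(\varrho^k)$ of the compact set $K_\lambda$ for all such $k$. Hence $x\in K_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $k\geq3$. When $q$ is close to $M+1$, Lemma \ref{lex} shows that $U_q$ contains every concatenation of words of length $k$ that begin with $0M$. So $h(U_q-U_q)\geq(1-2/k)\log(2M+1)$. Taking $k$ large gives $q^*<M+1$.

Consider an open subinterval of $(q_{KL},q^*)$ on which $U_q$ is constant. On it we have $\Delta\leq1$, and $\Delta$ is either zero or strictly decreasing. So $\Delta<1$ there. By Lemma \ref{upper}, $\BB_2$ meets this interval in a null set. Lemmas \ref{known}(ii) and \ref{upper} now show that $\BB_2\cap(1,q^*)$ is null.

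Let $t>q^*$. We may assume that $t\leq M+1$. Choose $q<t$ with $\Delta(q)>1$ and carry out the construction above. Since $\nu$ is carried by $\ZZ\cap U$, there is a point $\lambda_0=\lambda(z)\in\ZZ\cap U$ to which Proposition \ref{stable} applies. Choose $\lambda_-<\lambda_0<\lambda_+$ in $U'$. For a prefix $v\in\DD^k$ of $z$ put
$$Y_v(\lambda):=\lambda^{-|v|}(\xi(\lambda)-P_v(\lambda))=\lambda^{-|v|}(\xi-P_z)(\lambda)+O(1).$$
By Proposition \ref{reduction}(i), the numbers $Y_v(\lambda_-)$ and $Y_v(\lambda_+)$ tend to infinity with opposite signs as $k\to\infty$. So for large $k$ there is a non-empty open set of $\lambda\in U'$ with $Y_v(\lambda)\in I\subset K_\lambda$. For each such $\lambda$ we have $\xi(\lambda)=P_{vz'}(\lambda)$ for some $z'\in\WW^\NN\subset\DD^\NN$. That is, $\lambda\in\ZZ$.

Therefore $\BB_2\cap(1,t)$ contains an open interval. Since $\BB_2\cap(1,q^*)$ is null, this interval lies in $(q^*,t)$.
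\end{proof}

It remains to evaluate $\Delta$ in the two situations of Corollary \ref{c1}.

\begin{proof}[Proof of Corollary \ref{c1}]
(i) Let $M=1$. By Lemma \ref{known}(iii) we have $\Delta(q)\leq2\dim_H\uu_q$. Let $q_T\approx1.80194$ be the base with $\alpha(q_T)=1(10)^\infty$. We claim that
\begin{equation}\label{double}
h(V_p-V_p)=2h(V_p)\qquad\text{whenever }p<q_T\text{ and }V_p\neq\emptyset.
\end{equation}
A sequence $c\in V_p$ contains none of the words $11(01)^k1$ with $k\geq0$, nor their reflections. So all indices $i$ with $c_i=c_{i+1}$ have the same parity. Hence $V_p=V^0\cup V^1$, where $V^0$ consists of those $c\in V_p$ with $c_{2i-1}\neq c_{2i}$ for all $i$, and $V^1$ of those with $c_{2i}\neq c_{2i+1}$ for all $i$. The shift maps each of these sets into the other. So $\#L_n(V^j)\geq\#L_n(V_p)/3$ for $j=0,1$. If $a\in V^0$ and $b\in V^1$, then $a_1$ and $(a-b)|_n$ determine $b_1,a_2,b_2,b_3,a_3,\ldots$ in turn, and so determine $a|_n$ and $b|_n$. This proves \eqref{double}.

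We have $V_p\subset U_q$ for $p<q$, and $h(U_p)\leq h(V_p)$ by \eqref{form} whenever $V_p\neq\emptyset$. Together with \eqref{double}, this gives
\begin{equation}\label{sups}
\sup_{q<t}\Delta(q)=2\sup_{q<t}\dim_H\uu_q\qquad\text{for }t\leq q_T.
\end{equation}
Let $q_1$ be the base with $\alpha(q_1)=(11010100)^\infty$. It satisfies $q_1^8=q_1^7+q_1^6+q_1^4+q_1^2+1$, so $q_1<1.798$. If the binary sequence $x$ contains neither $0000$ nor $1111$, then $x_1\overline{x_1}x_2\overline{x_2}\cdots\in V_{q_1}$. The number of such words $x$ grows at the Tribonacci rate, so
$$h(V_{q_1})\geq\tfrac12\log1.839>\tfrac12\log q_1.$$
Hence both sides of \eqref{sups} exceed $1$ for every $t>q_1$. Part (i) now follows from Theorem \ref{t1} and the definition of $q^*$.

(ii) Let $k$ be the first digit of $\alpha(q)$, so that $q-1\leq k<q$. The digits of any sequence in $V_q$ lie in $[M-k,k]$. By \eqref{form}, either $h(U_q-U_q)=0$ or
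$$e^{h(U_q-U_q)}\leq4k-2M+1<4q-2M+1.$$
So $\Delta(q)\leq1$ for $q\leq(2M-1)/3$. On the other hand, $U_q$ contains every sequence with digits in $[M-k+1,k-1]$. Hence
$$e^{h(U_q-U_q)}\geq4k-2M-3\geq4q-2M-7.$$
So $\Delta(q)>1$ for $(2M+7)/3<q\leq M+1$. Since $q^*<M+1$ in any case, part (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} C. Baiocchi and V. Komornik. Greedy and quasi-greedy expansions in non-integer bases. Preprint, 2007, arXiv:0710.3001.

\bibitem{BS} S. Baker and N. Sidorov. Expansions in non-integer bases: lower order revisited. \emph{Integers} \textbf{14} (2014), Paper No. A57.

\bibitem{BZ} S. Baker and Y. R. Zou. Metric results for numbers with multiple $q$-expansions. arXiv preprint, 2021.

\bibitem{DD} K. Dajani and M. de Vries. Invariant densities for random $\beta$-expansions. \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 157--176.

\bibitem{DK} M. de Vries and V. Komornik. Unique expansions of real numbers. \emph{Adv. Math.} \textbf{221} (2009), 390--427.

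\bibitem{EJ} P. Erd\H os and I. Jo\'o. On the number of expansions $1=\sum q^{-n_i}$. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{35} (1992), 129--132.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik. Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems. \emph{Bull. Soc. Math. France} \textbf{118} (1990), 377--390.

\bibitem{GS} P. Glendinning and N. Sidorov. Unique representations of real numbers in non-integer bases. \emph{Math. Res. Lett.} \textbf{8} (2001), 535--543.

\bibitem{Hochman} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} (2) \textbf{180} (2014), 773--822.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} \textbf{11} (1983), 457--490.

\bibitem{KK} V. Komornik and D. R. Kong. Bases in which some numbers have exactly two expansions. \emph{J. Number Theory} \textbf{195} (2019), 226--268.

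\bibitem{KKL} V. Komornik, D. R. Kong and W. X. Li. Hausdorff dimension of univoque sets and devil's staircase. \emph{Adv. Math.} \textbf{305} (2017), 165--196.

\bibitem{KL} V. Komornik and P. Loreti. Unique developments in non-integer bases. \emph{Amer. Math. Monthly} \textbf{105} (1998), 636--639.

\bibitem{KLD} D. R. Kong, W. X. Li and F. M. Dekking. Intersections of homogeneous Cantor sets and beta-expansions. \emph{Nonlinearity} \textbf{23} (2010), 2815--2834.

\bibitem{Madiman} M. Madiman. On the entropy of sums. \emph{Proc. IEEE Information Theory Workshop}, Porto, 2008, 303--307.

\bibitem{Moreira} C. G. Moreira. Geometric properties of the Markov and Lagrange spectra. \emph{Ann. of Math.} (2) \textbf{188} (2018), 145--170.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz. Stable intersections of regular Cantor sets with large Hausdorff dimensions. \emph{Ann. of Math.} (2) \textbf{154} (2001), 45--96.

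\bibitem{Parry} W. Parry. On the $\beta$-expansions of real numbers. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{11} (1960), 401--416.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak. Sixty years of Bernoulli convolutions. \emph{Fractal Geometry and Stochastics II}, Birkh\"auser, 2000, 39--65.

\bibitem{PS} Y. Peres and B. Solomyak. Absolute continuity of Bernoulli convolutions, a simple proof. \emph{Math. Res. Lett.} \textbf{3} (1996), 231--239.

\bibitem{Renyi} A. R\'enyi. Representations for real numbers and their ergodic properties. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{8} (1957), 477--493.

\bibitem{S2003} N. Sidorov. Almost every number has a continuum of $\beta$-expansions. \emph{Amer. Math. Monthly} \textbf{110} (2003), 838--842.

\bibitem{S2009} N. Sidorov. Expansions in non-integer bases: lower, middle and top orders. \emph{J. Number Theory} \textbf{129} (2009), 741--754.

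\end{thebibliography}

\end{document}
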